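# Localization beyond the Gevrey classes for multi-frequency and skew-shift Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Klein proved positivity and weak Hölder continuity of the Lyapunov exponent, and Anderson localization, for large transversal Gevrey potentials over shifts and skew-shifts. We replace Gevrey regularity by Fourier decay $\exp(-c(\log|k|)^A)$. For typical shifts of $\mathbb T^d$ any $A>(d+1)/2$ suffices, and we obtain the modulus of continuity $\exp(-|\log t|^\sigma)$ for every $\sigma<2/(d+1)$. At large coupling this improves the known exponents even for analytic potentials. We also treat long-range hopping, prove skew-shift localization at every Diophantine frequency under a directional transversality condition, and show that transversality cannot be dropped.

## 1. Results

Let $T=T_\omega$ be one of the following maps of $\mathbb T^d=\mathbb R^d/\mathbb Z^d$:

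- the *shift* $Tx=x+\omega$, with $\omega\in\mathbb T^d$;
- the *skew-shift* $Tx=(x_1+x_2,\dots,x_{d-1}+x_d,x_d+\omega)$, with $d\ge2$ and $\omega\in\mathbb T$.

Fix $\kappa>0$ and $\tau$, with $\tau\ge d$ for the shift and $\tau\ge1$ for the skew-shift. Let $\mathrm{DC}$ be the set of $\omega$ with $\|k\cdot\omega\|\ge\kappa|k|^{-\tau}$ for all integer $k\neq0$, where $|k|$ is the maximum norm. Put
$$\delta_*=\frac2{\tau+1}\quad\text{(shift)},\qquad \delta_*=\frac1{(d2^{d-1}+1)\tau}\quad\text{(skew-shift)}.$$
For $v:\mathbb T^d\to\mathbb R$, consider the operator
$$(H_\lambda(x)\psi)_n=-\psi_{n+1}-\psi_{n-1}+\lambda v(T^nx)\psi_n$$
on $\ell^2(\mathbb Z)$, with Lyapunov exponent $L(E)$. An operator is *localized with rate $\gamma$* if it has pure point spectrum and every eigenfunction satisfies $\limsup_{|n|\to\infty}|n|^{-1}\log|\psi_n|\le-\gamma$.

We use three conditions on $v$.

- **(R$_A$)** $|\hat v(k)|\le C\exp(-c(\log|k|)^A)$ for $k\ne0$, with some $C,c>0$.
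- **(T)** At every point, some partial derivative of $v$ of positive order is nonzero.
- **(T$_1$)** At every point, $\partial_{x_1}^mv\ne0$ for some $m\ge1$.

Condition (T) is Klein's transversality condition. Every Gevrey function satisfies (R$_A$) for every $A$.

### Previous results

For analytic $v$ the basic results are due to Bourgain–Goldstein [BG], Goldstein–Schlag [GS] and Bourgain–Goldstein–Schlag [BGS1]. Klein [K, Theorem 1.1] treated Gevrey $v$ satisfying (T). For large $|\lambda|$ he proved:

- $L\ge\frac14\log|\lambda|$;
- a modulus of continuity $\exp(-c|\log t|^\eta)$ with an unspecified $\eta>0$;
- localization for the shift at a fixed phase and almost every $\omega\in\mathrm{DC}$;
- localization for the skew-shift outside a set of $(\omega,x)$ of small measure.

The later large-coupling results that I know for these dynamics remain in the analytic or Gevrey classes. They include Wang–Peng–Piao [WPP] and, as reported there, work of Tao and a Gevrey asymptotic formula of Liang–Fu. Results for rougher potentials, such as [CGS], exclude energies.

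For analytic $v$ and almost every frequency, the best explicit exponents $\sigma$ that I know in the modulus $\exp(-|\log t|^\sigma)$ are listed below, up to an arbitrarily small loss. Liu's are stated for the density of states.

| Dynamics | Known, analytic $v$ | This paper |
|---|---|---|
| shift on $\mathbb T^2$ | $1/3$ [GS] | $2/3$ |
| shift on $\mathbb T^d$ | $1/d^3$ [L] | $2/(d+1)$ |
| skew-shift on $\mathbb T^d$ | $1/(4^{d-1}d^3)$ [L] | $1/(d2^{d-1}+1)$ |

The skew-shift localization theorems in [BGS1], [B, Ch. 15], [SY] and [SW] remove frequencies. Localization at a fixed frequency was recently proved for shifts with analytic potentials of one variable [CSZ].

### New results

**Theorem 1.** Let $v$ satisfy (T) and (R$_A$) with $A>1/\delta_*$, and let $0<\sigma<\delta_*$. There are $\lambda_0,C,c>0$, depending only on $v,\kappa,\tau,\sigma$, such that the following hold for $|\lambda|\ge\lambda_0$.

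**(a)** For all $\omega\in\mathrm{DC}$ and $E\in\mathbb R$,
$$\Big|L(E)-\int_{\mathbb T^d}\log|\lambda v(x)-E|\,dx\Big|\le C|\lambda|^{-c},\qquad L(E)\ge\log|\lambda|-C.$$

**(b)** For all $\omega\in\mathrm{DC}$ and $0<|E-E'|\le\frac12$,
$$|L(E)-L(E')|\le C\exp\big(-\big|\log|E-E'|\big|^\sigma\big).$$

**(c)** For both dynamics, for every $x$ and almost every $\omega\in\mathrm{DC}$, the operator $H_\lambda(x)$ is localized with rate $\log|\lambda|-C$.

**(d)** For the skew-shift under (T$_1$), the same localization holds for **every** $\omega\in\mathrm{DC}$, every $(x_1,x_3,\dots,x_d)$ and almost every $x_2$.

This contains Klein's theorem and strengthens each of its four conclusions. For example, for the shift on $\mathbb T^2$ with $\tau<3$ and small $\epsilon>0$, it applies to
$$v(x)=\cos2\pi x_1+\epsilon\sum_{k\ne0}e^{-(\log|k|)^2}\cos 2\pi k\cdot x,$$
which lies in no Gevrey class. To my knowledge, part (d) and, for $d\ge2$, the exponents in (b) are new even for analytic $v$.

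Theorem 1 follows from a long-range statement. Let $W(m,n)=w_{m-n}$ be a self-adjoint Toeplitz matrix, put $\|W\|_\gamma=\sum_n|w_n|e^{\gamma|n|}$, and let
$$H(x)=\operatorname{diag}(v(T^nx))+W.$$
Denote its density of states measure by $\mathcal N$.

**Theorem 2.** Let $v,\sigma$ be as in Theorem 1, and let $0<\zeta\le1$. There are $\varepsilon_0,C>0$, depending only on $v,\kappa,\tau,\sigma,\zeta$, with the following property. If $\gamma\ge2\zeta$ and $\|W\|_\gamma\le\varepsilon_0$, then
$$\mathcal N([E-t,E+t])\le Ce^{-|\log t|^\sigma}\qquad(\omega\in\mathrm{DC},\ E\in\mathbb R,\ 0<t<1),\tag{1.1}$$
and (c), (d) hold for $H(x)$ with rate $\gamma-\zeta$.

**Proposition 3.** For either dynamics, every $\omega\in\mathrm{DC}$ and every $s>1$, there is a nonconstant $v$ in the Gevrey class $G^s$ such that $L(0)=0$ for all $\lambda$.

Theorem 2 and Proposition 3 answer the questions on long-range hopping and on flat potentials in the final remark of [K]. As in [K], the results are perturbative, whereas the analytic shift results in the table only need $L>0$. I do not claim that the ranges of $A$ and $\sigma$ are optimal.

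### Method

The framework of Cartan estimates, semi-algebraic sets and elimination of double resonances comes from [BG, BGS2, B]. Truncating $v$ at each scale comes from [K]. We add three ingredients.

1. An induction on a sum of logarithms of singular values of the Green's function. It charges each resonant site separately and loses only a constant factor per scale (§4).
2. An orbit count by the determinant method of Bombieri–Pila and Pila–Wilkie [BP, PW] (§2).
3. Two geometric elimination lemmas (§6).

Constants $C,c>0$ may change from line to line.

## 2. Semi-algebraic sets and orbit counts

A set in $\mathbb R^D$ has *complexity* $B\ge2$ if it is a Boolean combination of at most $B$ polynomial sign conditions of degree at most $B$. We use the following facts, whose constants do not depend on the coefficients of the polynomials.

- Such a set has at most $B^C$ connected components. Sets defined from such sets by a fixed first-order formula have complexity $B^C$. The boundary has dimension less than $D$. See [BPR].
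- (Yomdin–Gromov, in the form of [BN].) Fix $l$. A set $Z\subset[0,1]^D$ of complexity $B$ and dimension at most $d$ is covered by the images of $B^C$ maps $(0,1)^d\to[0,1]^D$ whose derivatives up to order $l$ are bounded by $C$. Here $C=C(D,l)$.

Let $\operatorname{pr}(X)$ be the sum of the $(D-1)$-volumes of the projections of $X$ to the coordinate hyperplanes. The next lemma is a Vitushkin-type bound; compare [YC].

**Lemma 2.1.** Let $D\ge2$, and let $X$ have complexity $B$ and lie in a box with sides $M_1,\dots,M_D\ge1$. Then $X$ can be covered by at most
$$C\operatorname{vol}X+B^C\operatorname{pr}(X)+B^C\max_{i\ne j}\prod_{l\ne i,j}M_l$$
unit cubes.

*Proof.* Take a randomly translated unit grid. For each closed cube meeting $X$, choose a face of least dimension meeting $X$, and let $\Pi$ be its affine span. The relative boundary of the face misses $X$, so the face contains a whole component of $X\cap\Pi$ in its relative interior. Hence the number of cubes is at most $2^D$ times the total number of components of the sets $X\cap\Pi$, over all flats $\Pi$ of the grid.

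Each flat contributes at most $B^C$ components. The expected number of vertices in $X$ is $\operatorname{vol}X$. The expected number of grid lines meeting $X$ is $\operatorname{pr}(X)$. At most $C\max_{i\ne j}\prod_{l\ne i,j}M_l$ flats of dimension at least two meet the box. ∎

By scaling, if $X\subset[-2,2]^D$ and $0<r\le1$, then $X$ is covered by at most
$$r^{-D}\big(C\operatorname{vol}X+B^Cr\operatorname{pr}(X)+B^Cr^2\big)\le r^{-D}\big(C\operatorname{vol}X+B^{C}r\big)\tag{2.1}$$
cubes of side $r$. In particular, its $r$-neighborhood $X^{(r)}$ satisfies
$$\operatorname{vol}X^{(r)}\le C\operatorname{vol}X+B^Cr.\tag{2.2}$$
We identify $\mathbb T^d$ with $[0,1)^d$.

**Proposition 2.2.** For $0<\delta<\delta_*$ there is $C_0$ such that the following holds. If $\omega\in\mathrm{DC}$, $x\in\mathbb T^d$, and $S\subset[0,1)^d$ has complexity $B$ and measure at most $N^{-C_0}$, then
$$\#\{0\le n<N:T^nx\in S\}\le B^{C_0}N^{1-\delta}.$$

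We may assume that $N$ is large.

*Proof for the skew-shift.* This case is standard. Let $0<|k|\le N^{1/\tau}$, let $i$ be the first index with $k_i\ne0$, and put $g=d-i+1$. Then $k\cdot T^nx$ is a polynomial in $n$ of degree $g$ with leading coefficient $k_i\omega/g!$.

Dirichlet's theorem approximates this coefficient within $1/(qN)$ by a reduced fraction with denominator $q\le N$. The Diophantine condition gives $1/q\le C|k|N^{-1/\tau}$. For $g\ge2$, Weyl's inequality [V, Lemma 2.4] bounds the exponential sum by $C_\varepsilon N^{1+\varepsilon}(q^{-1}+N^{-1}+qN^{-g})^{2^{1-g}}$. For $g=1$ we sum a geometric series. In both cases
$$\Big|\sum_{0\le n<N}e^{2\pi ik\cdot T^nx}\Big|\le C_\varepsilon N^{1+\varepsilon}\big(|k|N^{-1/\tau}\big)^{2^{1-d}}.$$

The indicator of a cube $Q$ of side $r=N^{-\delta}$ has a Fejér majorant of degree at most $1/r$ with coefficients $O(r^d)$. Since $d\delta<(1/\tau-\delta)2^{1-d}$, we obtain
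$$\#\{0\le n<N:T^nx\in Q\}\le CNr^d.\tag{2.3}$$
By covering, (2.3) holds for all sides $r\ge N^{-\delta}$. Now apply (2.1) with $r=N^{-\delta}$. ∎

*Proof for the shift.* For $z=(n,m)\in\mathbb R\times\mathbb R^d$ put $\pi z=x+n\omega-m$. We count the integer points of
$$\mathcal T=\{z:0\le n\le N,\ \pi z\in S\}.$$
Fix a small $\varepsilon>0$. The constants below do not depend on $C_0$, which is chosen last.

*Step 1: auxiliary hypersurfaces.* Put $\Psi(z)=(n/N,\pi z)$. The set $\Psi(\mathcal T)$ lies within $\varrho=CN^{-C_0/d}$ of $Z=[0,1]\times\partial S$, which has dimension at most $d$.

For an integer $g$, let $\Delta=\binom{g+d+1}{d+1}$ be the number of monomials of degree at most $g$ in $d+1$ variables, and let $l=\lfloor(\Delta/2)^{1/d}\rfloor$. Since $l/g\to\infty$, we can fix $g$ with $\varepsilon l>2g$.

Parametrize $Z$ with bounded derivatives up to order $l$, and cut the parameter cubes into cubes of side at most $N^{-\varepsilon}$. This gives $B^CN^{\varepsilon d}$ pieces. Attach each integer point $z\in\mathcal T$ to a piece within $\varrho$ of $\Psi(z)$.

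Let $y_1,\dots,y_\Delta$ lie on one piece. By Taylor's formula in the parameters, the matrix of monomials $(y_i^\nu)_{i\le\Delta,\,|\nu|\le g}$ is a matrix of rank at most $l^d\le\Delta/2$ plus $O(N^{-\varepsilon l})$. Its determinant is therefore $O(N^{-\varepsilon l\Delta/2})$. The affine map $\Psi^{-1}$ has coefficients $O(N)$. So any integer points $z_1,\dots,z_\Delta$ attached to one piece satisfy
$$|\det(z_i^\nu)|\le CN^{g\Delta}\big(N^{-\varepsilon l\Delta/2}+\varrho\big)<1,$$
provided $C_0$ is large. This determinant is an integer, so it vanishes. By Cramer's rule, all points attached to the piece are zeros of one nonzero polynomial of degree at most $g$ with integer coefficients of size at most $N^C$.

At each such point, this polynomial or one of its partial derivatives vanishes and has nonzero gradient. It therefore suffices to count integer $z\in\mathcal T$ with $Q(z)=0$ and $\nabla Q(z)\ne0$, for $B^CN^{\varepsilon d}$ integer polynomials $Q$ of degree at most $g$ and height at most $N^C$.

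*Step 2: small area.* Let $\xi=(1,\omega)$, the direction of the fibers of $\pi$. At the points to be counted, $\nabla Q(z)$ is a nonzero integer vector of size at most $N^C$. The Diophantine condition gives $|\xi\cdot\nabla Q(z)|\ge N^{-C'}$. So these points lie in
$$Y=\{z\in\mathcal T:Q(z)=0,\ |\xi\cdot\nabla Q(z)|\ge N^{-C'}\}.$$
The map $\pi|_Y$ is at most $g$-to-one and has Jacobian at least $N^{-C}$. Hence the $d$-dimensional area of $Y$ is at most $N^C\operatorname{vol}S$.

*Step 3: lattice coordinates.* The unit ball of the norm $\max(|k|,N|k_0+k\cdot\omega|)$ on $\mathbb R^{1+d}$ has volume $2^{d+1}/N$. By Minkowski's second theorem, there are $d+1$ independent integer vectors $(k_0,k)$ whose norms satisfy $M_0\cdots M_d\le N$. The Diophantine condition gives $M_i\ge cN^{1/(\tau+1)}$.

For the $i$-th vector, the linear form
$$k_0n+k\cdot m=n(k_0+k\cdot\omega)-k\cdot(n\omega-m)$$
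is $O(M_i)$ on $\mathcal T$. Together these forms define a linear map of norm $O(N)$ that is injective from $\mathbb Z^{d+1}$ into itself. It maps $Y$ into a box with sides $CM_i$, and the image has area at most $1$ if $C_0$ is large.

By Lemma 2.1, the image contains at most $B^CN^{1-2/(\tau+1)}$ integer points. Summing over $Q$ and taking $\varepsilon d<\delta_*-\delta$ finishes the proof. ∎

## 3. Two analytic lemmas

For a matrix $G$ indexed by subsets of $\mathbb Z$ and for $\gamma\ge0$, let $\|G\|_\gamma$ be the supremum of the row sums and column sums of $e^{\gamma|m-n|}|G(m,n)|$. This norm is submultiplicative and dominates the operator norm $\|G\|$.

Let $s_1(G)\ge s_2(G)\ge\cdots$ be the singular values. Define the *cost*
$$\Phi(G,\eta)=\sum_i\log_+\big(\eta\,s_i(G)\big).$$
Write $H_\Lambda$ for the restriction of $H$ to $\Lambda\subset\mathbb Z$, and $G_\Lambda=(H_\Lambda-E)^{-1}$. Norms and costs are infinite if the inverse does not exist.

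We use the Neumann series in the following form. Suppose $G'$ results from $G$ by changing the potential by at most $t$. Then
$$t\|G\|_\gamma\le\tfrac12\ \Rightarrow\ \|G'\|_\gamma\le2\|G\|_\gamma,\qquad t\|G\|\le\tfrac12\ \Rightarrow\ \Phi(G',\eta)\le\Phi(G,2\eta).\tag{3.1}$$

The first lemma turns a bound on the cost into off-diagonal decay.

**Lemma 3.1.** Let $Y\subset\Lambda$ be finite sets, $m=|\Lambda\setminus Y|$, $Q\ge2$ and $0<\eta\le1$. If $\|H_\Lambda-E\|_\gamma\le Q$ and $\|G_Y\|_\gamma\le Q$, then
$$\|G_\Lambda\|_\gamma\le Q^{5m+6}\,\eta^{-m}\,e^{\Phi(G_\Lambda,\eta)}.$$

*Proof.* We may assume that $m\ge1$ and that $G_\Lambda$ exists. Put $R=\Lambda\setminus Y$. The Schur complement $M=H_R-E-H_{RY}G_YH_{YR}$ satisfies $\|M\|_\gamma\le Q^4$. Its inverse is the $R\times R$ block of $G_\Lambda$, so
$$|\det M|^{-1}\le\prod_{i\le m}s_i(G_\Lambda)\le\eta^{-m}e^{\Phi(G_\Lambda,\eta)}.$$

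The matrices $(e^{\pm\gamma(i-j)}M(i,j))$ are conjugate to $M$ and have operator norm at most $Q^4$. Their inverses therefore have norm at most $Q^{4(m-1)}/|\det M|$. This bounds every $e^{\gamma|i-j|}|M^{-1}(i,j)|$, and so $\|M^{-1}\|_\gamma\le Q^{5m}/|\det M|$. Conclude with the block inversion formula
$$G_\Lambda=G_Y+(1_R-G_YH_{YR})M^{-1}(1_R-H_{RY}G_Y).\qquad∎$$

The second lemma is a Cartan estimate with two radii. The denominator $\log(1/r)$ is what makes the induction close.

**Lemma 3.2.** Let $y\in\mathbb R^p$, $R\le1/16$ and $0<s\le r\le R^2$. Let $F$ be holomorphic on $\{z\in\mathbb C^p:|z-y|<R\}$, with $|F|\le1$ and $|F(y)|\ge e^{-h}$. Then
$$-\log|F(x)|\le6h\,\frac{\log(1/s)}{\log(1/r)}$$
for all real $x$ with $|x-y|\le r$, outside a set of measure at most $C_ps$.

*Proof.* For a real unit vector $u$, put $f(z)=F(y+zu)$. Let $z_1,\dots,z_\nu$ be its zeros in $|z|\le4r$. Since $R/(4r)\ge r^{-1/4}$, Jensen's formula gives $\nu\le4h/\log(1/r)$.

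Divide $f$ by the Blaschke product of these zeros for the disc $|z|<R$. The quotient $f_1$ satisfies $|f_1|\le1$ and $|f_1(0)|\ge e^{-h}$, and has no zeros in $|z|\le4r$. Harnack's inequality gives $|f_1|\ge e^{-2h}$ on $|z|\le r$. Thus $|f(z)|\ge e^{-2h}\prod_i|z-z_i|$ there.

By Cartan's lemma, the product is at least $s^\nu$ for real $z$ outside a set of length $Cs$. Integrate in polar coordinates about $y$. ∎

## 4. The multiscale induction

### Fibers

Let $p=d$ under (T), and let $p=1$ under (T$_1$). A *fiber* is a coset of $\mathbb T^p\times\{0\}$ in $\mathbb T^d$. The map $T$ sends fibers to fibers and preserves their $p$-dimensional measure. Let $|X|_p$ be the supremum over fibers of the measure of the part of $X$ in the fiber. Then $\operatorname{vol}X\le|X|_p$.

For some $\beta\in(0,1]$,
$$\big|\{x:|v(x)-E|\le t\}\big|_p\le Ct^\beta\qquad(E\in\mathbb R,\ t>0).\tag{4.1}$$
Indeed, near any point, some directional derivative $\partial_u^mv$ with $m\ge1$ and $u$ tangent to the fibers is bounded away from zero. If $|f^{(m)}|\ge c$ on an interval, then $\{|f|\le t\}$ has length at most $C_m(t/c)^{1/m}$ there. Fubini's theorem and compactness give (4.1).

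### Parameters

Increasing $\sigma$ if necessary, choose constants with
$$1/A<a<\sigma<\delta<\delta_*,\qquad\alpha>1,\qquad\alpha a<\sigma,\qquad1-\delta+\alpha\sigma<b<1.$$
Note that $\alpha\sigma<b$. Fix an integer $q$ with $\alpha^q\sigma\ge1$, and put
$$N_k=\exp(\alpha^k),\qquad\rho_k=N_k^\sigma,\qquad\eta_k=e^{-\rho_k},\qquad\Theta=48d.$$
Then $\Theta^k=N_k^{o(1)}$, and $\eta_k\le e^{-N_j}$ for $j\le k-q$.

We choose $k_0$ large, then $k_1$ much larger, and then $\varepsilon_0\le1$ small. These choices do not depend on $\omega\in\mathrm{DC}$, $E$, $\gamma$ or $W$. All levels below are at least $k_0$. Set
$$\gamma_k=\gamma-\sum_{k_0\le i<k}N_i^{-(1-b)/2}\ \ge\ \gamma-\zeta.$$

A *$k$-interval* is an integer interval $J$ with $N_k\le|J|\le9N_k$. Let $\mathbb B_k(x_0)$ be the ball of radius $\eta_k^5$ about $x_0$ in its fiber. On this ball, the potential at sites $|n|\le9N_k$ differs from its value at $x_0$ by at most $\eta_k$.

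For $t\in\{1,3\}$ define
$$X_k^t(E)=\{x:\|G_J(x)\|_{\gamma_k}>e^{tN_k^b}\text{ for some $k$-interval }J\ni0\}.$$
A site $n$ is *$k$-bad* at $x$ if $T^nx\in X_k^3(E)$. Let $m_k(\Lambda,x)$ be the number of $k$-bad sites in $\Lambda$.

**Proposition 4.1.** For all $k\ge k_0$, $\omega\in\mathrm{DC}$ and $E\in\mathbb R$,
$$|X_k^1(E)|_p\le\eta_{k+1}^{6d}.\tag{$G_k$}$$

The rest of this section proves this. We assume $|E|\le\|v\|_\infty+2$, since otherwise $X_k^1(E)$ is empty.

### Gluing

Partition an interval $\Lambda$ with $|\Lambda|\ge N_k$ into consecutive blocks of lengths in $[N_k,3N_k]$. Let $Y$ be the union of the blocks containing at least one site that is not $k$-bad at $x$. For a block $I\subset Y$, let $I^*$ be the union of $I$ and those adjacent blocks that lie in $Y$.

**Lemma 4.2.** We have $|\Lambda\setminus Y|\le m_k(\Lambda,x)$ and
$$\|G_Y(x)\|_{\gamma_{k+1}}\le e^{4N_k^b},\qquad\Phi(G_Y(x),\eta)\le\sum_{I\subset Y}\Phi(G_{I^*}(x),4\eta)\quad(\eta>0).$$

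*Proof.* Every site of $\Lambda\setminus Y$ is bad. Each $I^*$ is a $k$-interval containing a site that is not bad, so $\|G_{I^*}\|_{\gamma_k}\le e^{3N_k^b}$.

Put $P=\sum_IG_{I^*}1_I$. Each site lies in at most three of the $I^*$, so $\|P\|_{\gamma_k}\le3e^{3N_k^b}$. Moreover,
$$(H_Y-E)P=1+Z,\qquad Z=\sum_I1_{Y\setminus I^*}WG_{I^*}1_I.$$
Every nonzero entry of $Z$ is an entry of $WP$ at distance at least $N_k$ from the diagonal. Hence
$$\|Z\|_{\gamma_{k+1}}\le3\exp\big(3N_k^b-N_k^{(1+b)/2}\big)\le\tfrac12,$$
and $G_Y=P(1+Z)^{-1}$ satisfies the norm bound.

Finally, $P$ is the composition of an isometry, the direct sum $\bigoplus_IG_{I^*}$, and a summation map of norm at most $\sqrt3$. So $s_i(G_Y)\le4s_i(\bigoplus_IG_{I^*})$, which gives the cost bound. ∎

Applying this lemma at level $j$ and using (3.1), we obtain:

**(4.2)** *If $j\le k-q$, $J\ni0$ is a $k$-interval and $x_0\in\mathbb T^d$, there is $Y\subset J$ with $|J\setminus Y|\le m_j(J,x_0)$ and $\|G_Y(x)\|_{\gamma_k}\le e^{N_j}$ for all $x\in\mathbb B_k(x_0)$.*

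### Counting bad sites

Let $v_N$ be the Fourier truncation of $v$ to frequencies of size at most $e^{N^a}$. Since $aA>1$, for large $N$ we have
$$\|v-v_N\|_\infty\le e^{-N},\qquad|\nabla v_N(z)|\le C\quad\text{for }|\operatorname{Im}z|\le e^{-N^a}.\tag{4.3}$$
Expand the exponentials in $v_{N_k}$ in Taylor series. This approximates $v(T_\omega^nx)$ within $2e^{-N_k}$, for $(\omega,x)$ in the unit cube, by a real polynomial of degree at most $C(1+|n|)^de^{N_k^a}$. Let $\hat H(\omega,x)$ be the operator with this polynomial potential. It depends on $k$.

Let $S_k$ be the set of $(\omega,E,x)$ such that, for some $k$-interval $J\ni0$, either $\hat H_J-E$ is singular or
$$\max_{m,n}e^{\gamma_k|m-n|}\big|(\hat H_J-E)^{-1}(m,n)\big|>e^{2N_k^b}.$$
By Cramer's rule, $S_k$ has complexity $\exp(CN_k^a)$. By (3.1), its sections satisfy
$$X_k^3(E)\subset S_k(\omega,E')\subset X_k^1(E')\qquad\text{if }|E-E'|\le e^{-\zeta N_k/4}.\tag{4.4}$$
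So once $(G_k)$ is known, Proposition 2.2 gives, for all $x$ and all intervals $\Lambda$,
$$m_k(\Lambda,x)\le e^{CN_k^a}|\Lambda|^{1-\delta}\qquad\text{if }|\Lambda|\le e^{\rho_k}.\tag{4.5}$$

Let $j(k)$ be the least $j$ with $\rho_j\ge\log(9N_k)$. For $k\ge k_1$ we have $k_0<j(k)<k-q$ and $N_{j(k)}\le(\log9N_k)^{\alpha/\sigma}$. Since $\alpha a<\sigma$, it follows that $N_{j(k)}^a=o(\log N_k)$. Thus $(G_{j(k)})$ implies
$$N_{j(k)+q}\;m_{j(k)}(J,x)\le N_k^{1-\delta+o(1)}\tag{4.6}$$
for every $k$-interval $J$ and every $x$.

### The inductive statement

For any interval $J$, define the weight
$$\mu_k(J,x)=\min_{k_0\le j\le k-q}N_{j+q}\,m_j(J,x).$$
It is either zero or at least one. Together with $(G_k)$, we prove the following for $k\ge k_1$.

**$(C_k)$** *For every $k$-interval $J\ni0$ and every $x_0$,*
$$\Phi(G_J(x),\eta_k)\le\Theta^k\rho_{k+1}\,\mu_k(J,x_0)$$
*for all $x\in\mathbb B_k(x_0)$ outside a set of $p$-dimensional measure at most $\eta_{k+1}^{7d}$.*

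**Step 1: $(G_k)$ for $k_0\le k\le k_1$, and $(C_{k_1})$.** Put $t_k=\eta_{k+1}^{8d/\beta}$ and $\varepsilon_0=t_{k_1}/2$. By (4.1), outside a set of measure $\eta_{k+1}^{7d}$ in each fiber, $|v(T^nx)-E|\ge t_k$ for all $|n|\le9N_k$. For such $x$ and $k\le k_1$, the Neumann series gives $\|G_J(x)\|_\gamma\le2/t_k\le e^{N_k^b}$. This proves $(G_k)$.

Now take $k=k_1$ and such an $x$ in $\mathbb B_k(x_0)$. Only eigenvalues of $H_J(x)$ within $\eta_k$ of $E$ contribute to the cost, and each contributes at most $(8d/\beta)\rho_{k+1}$. By the min-max principle, their number is at most the number of $n\in J$ with $|v(T^nx)-E|\le2\eta_k$.

For such an $n$ and any interval $I\ni n$, the $n$-th column of $H_I(x_0)-E$ has norm at most $4\eta_k$. Hence $\|G_I(x_0)\|\ge e^{N_j}/4$ for every $j\le k-q$, and $n$ is $j$-bad at $x_0$. So there are at most $\mu_k(J,x_0)$ such sites. Since $\Theta^{k_1}\ge8d/\beta$, we obtain $(C_{k_1})$.

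**Step 2: $(C_k)$ and $(G_j)$ for $j\le k$ imply $(C_{k+1})$.** Write $N=N_{k+1}$, $\eta=\eta_{k+1}$ and $\rho=\rho_{k+1}$. Fix $x_0$ and a $(k+1)$-interval $\Lambda\ni0$, and put $\mu=\mu_{k+1}(\Lambda,x_0)$.

If $\mu=0$, then (4.2) gives $\|G_\Lambda\|\le1/\eta$ on $\mathbb B_{k+1}(x_0)$, so the cost vanishes. Assume therefore that $\mu\ge1$. By (4.6),
$$\mu\le N^{1-\delta+o(1)}<N.$$
The term $j=k+1-q$ in the definition of $\mu$ is at least $N$, so it is not the minimum. Hence $\mu=\mu_k(\Lambda,x_0)$.

*Finding one good point.* Partition $\Lambda$ into blocks $I$ at level $k$, and let $I^*$ be the union of $I$ and its neighbors. Then $\sum_I\mu_k(I^*,x_0)\le3\mu$.

For $n\in\Lambda$, the map $T^n$ sends $\mathbb B_{k+1}(x_0)$ into $\mathbb B_k(T^nx_0)$. Apply $(C_k)$ to a translate of each $I^*$ containing $0$, and apply $(G_k)$ at each site of $\Lambda$. The exceptional sets have total measure at most $18N\eta^{6d}$, which is less than the measure of $\mathbb B_{k+1}(x_0)$.

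So there is $y\in\mathbb B_{k+1}(x_0)$ at which $\Lambda$ has no $k$-bad site and
$$\sum_I\Phi(G_{I^*}(y),\eta_k)\le3\Theta^k\rho\mu.$$
Let $\tilde H,\tilde G$ denote $H_\Lambda,G_\Lambda$ with $v$ replaced by $v_N$. Since $16N\eta\le\eta_k$, Lemma 4.2 and (3.1) give
$$\Phi(\tilde G(y),2N\eta)\le\Phi(G_\Lambda(y),4N\eta)\le3\Theta^k\rho\mu.\tag{4.7}$$

*From one point to most points.* On the complexified fiber, for $|z-y|<\eta^2$, define
$$K(z)=(\tilde H(z)-E)(\tilde H(z)-E-2i\eta)^{-1},\qquad F(z)=\det K(z).$$
On this ball $|\operatorname{Im}T^nz|\le CN^d\eta^2\le e^{-N^a}$ for $n\in\Lambda$. So (4.3) gives $\|\tilde H(z)-\tilde H(y)\|\le\eta^{3/2}$.

Since $\tilde H(y)$ is self-adjoint, $\|K(y)\|\le1$. The resolvent identity shows that $K$ is holomorphic and that $\|K(z)-K(y)\|\le\eta^{1/2}$. Therefore $|F|\le(1+\eta^{1/2})^{9N}\le2$.

For real $x$ we have $-\log|F(x)|=\frac12\sum_i\log(1+4\eta^2s_i(\tilde G(x))^2)$. The inequalities
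$$\log_+u\le\tfrac12\log(1+u^2)\le\log_+(Nu)+N^{-2}$$
then give
$$\Phi(\tilde G(x),2\eta)\le-\log|F(x)|\le\Phi(\tilde G(x),2N\eta)+1.\tag{4.8}$$

By (4.7) and (4.8), Lemma 3.2 applies to $F/2$ with
$$h=4\Theta^k\rho\mu,\qquad R=\eta^2,\qquad r=2\eta^5,\qquad s=\eta_{k+2}^{8d}.$$
Here $\log(1/r)\ge4\rho$, and the ball of radius $r$ about $y$ contains $\mathbb B_{k+1}(x_0)$. Outside a subset of measure $\eta_{k+2}^{7d}$ we get
$$\Phi(\tilde G(x),2\eta)\le6\cdot4\Theta^k\rho\mu\cdot\frac{8d\rho_{k+2}}{4\rho}=\Theta^{k+1}\rho_{k+2}\,\mu.$$
The right side is at most $N^{1-\delta+\alpha\sigma+o(1)}\le N^b$. Hence $\|\tilde G(x)\|\le e^{N^b}/(2\eta)\le e^N/2$. Now (3.1) gives $\Phi(G_\Lambda(x),\eta)\le\Phi(\tilde G(x),2\eta)$, which proves $(C_{k+1})$.

**Step 3: for $k>k_1$, $(C_k)$ and $(G_j)$ for $j<k$ imply $(G_k)$.** Fix $x_0$ and a $k$-interval $J\ni0$. Put $j=j(k)$ and $m=m_j(J,x_0)$. Combine (4.2), Lemma 3.1 with $Q=e^{N_j}$, $(C_k)$ and (4.6). Outside a subset of $\mathbb B_k(x_0)$ of measure $\eta_{k+1}^{7d}$,
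$$\log\|G_J(x)\|_{\gamma_k}\le(5m+6)N_j+m\rho_k+\Theta^k\rho_{k+1}\mu_k(J,x_0)\le N_k^{1-\delta+\alpha\sigma+o(1)}\le N_k^b.$$
There are at most $81N_k^2$ intervals $J$, and each fiber is covered by $C\eta_k^{-5p}$ balls. Since $CN_k^2\eta_k^{-5p}\eta_{k+1}^{7d}\le\eta_{k+1}^{6d}$, this proves $(G_k)$ and Proposition 4.1. ∎

## 5. Density of states and Lyapunov exponent

*Proof of (1.1).* Apply Lemma 4.2 at level $k$ to a long interval $\Lambda$. The matrix $H_Y$ has no eigenvalue within $e^{-N_k}$ of $E$. By interlacing, $H_\Lambda$ has at most $2m_k(\Lambda,x)$ such eigenvalues. The ergodic theorem and $(G_k)$ give
$$\mathcal N\big((E-e^{-N_k},E+e^{-N_k})\big)\le2\eta_{k+1}^{6d}\le\exp(-N_{k+1}^\sigma).$$
For small $t$, choose $k$ with $e^{-N_{k+1}}\le t<e^{-N_k}$. The remaining $t$ are absorbed in $C$. ∎

*Proof of Theorem 1(a), (b).* We have $H_\lambda=\lambda H$, where $w_{\pm1}=-1/\lambda$ and all other $w_n$ vanish. For large $|\lambda|$, the hypotheses of Theorem 2 hold with
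$$\zeta=1,\qquad\gamma=\log(\varepsilon_0|\lambda|/2).\tag{5.1}$$
The Thouless formula reads
$$L(E)=\log|\lambda|+U(E/\lambda),\qquad U(u)=\int\log|u-u'|\,d\mathcal N(u').$$
Define $U_t$ in the same way with the kernel $\log\max(|u-u'|,t)$. This kernel is $1/t$-Lipschitz, and
$$0\le U_t(u)-U(u)=\int_0^t\mathcal N([u-s,u+s])\,\frac{ds}s.\tag{5.2}$$
By (1.1), the integral is at most $C\exp(-\frac12|\log t|^\sigma)$. Taking $t=|u-u'|^{1/2}$ gives
$$|U(u)-U(u')|\le C\exp\big(-c\big|\log|u-u'|\big|^\sigma\big).$$
Running the argument with a slightly larger $\sigma<\delta_*$ proves (b).

For (a), take $t=|\lambda|^{-1/2}$, and let $U^0,U_t^0$ be the corresponding functions for $W=0$. Adding $W$ moves each ordered finite-volume eigenvalue by at most $2/|\lambda|$. Hence $|U_t-U_t^0|\le2|\lambda|^{-1/2}$.

For the same reason, (4.1) gives $\mathcal N([u-s,u+s])\le C|\lambda|^{-\beta/2}$ for $s\le t$. Insert the geometric mean of this bound and (1.1) into (5.2). This gives $|U_t-U|\le C|\lambda|^{-\beta/4}$, and the same holds for $W=0$. Thus $|U-U^0|\le C|\lambda|^{-\beta/4}$.

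Finally, $U^0(u)=\int\log|v(x)-u|\,dx\ge-C$ by (4.1). ∎

## 6. Two elimination lemmas

In this section $K$ is large, and $n$ ranges over $K\le|n|\le2K$.

**Lemma 6.1.** Fix $x$, and let $\Gamma_n(\omega)=(\omega,T_\omega^nx)\in[0,1)^D$, where $D=2d$ for the shift and $D=d+1$ for the skew-shift. There is $C_1=C_1(d)$ such that, if $U\subset[0,1)^D$ has complexity $B$ and volume at most $K^{-C_1}$, then
$$\operatorname{vol}\bigcup_n\Gamma_n^{-1}(U)\le B^C/K.$$

*Proof.* We may assume $B\le K$. Let $A_n$ be the linear part of $\Gamma_n$. It is $h\mapsto(h,nh)$ for the shift and $h\mapsto h\,(1,\binom nd,\dots,\binom n1)$ for the skew-shift. We need two properties.

(i) *The ranges of $A_n$ for any $D$ distinct values of $n$ span $\mathbb R^D$.* This is clear for the shift. For the skew-shift it follows from the Vandermonde determinant.

(ii) *The preimage under $\Gamma_n$ of a cube of side $1/K$ has measure $O(K^{-D})$.* For the shift, each $\omega_i$ is confined to $O(1)$ intervals of length $O(K^{-2})$. For the skew-shift, the coordinates with speeds $1,n,\binom n2,\dots$ successively confine $\omega$ to $O(1)$ intervals of lengths $O(K^{-1}),O(K^{-2}),\dots,O(K^{-d-1})$.

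Put $\ell=K^{-d-2}$ and
$$U_n=\{z\in U:z+hA_ne_i\in U\text{ for all }|h|\le\ell\text{ and all }i\}.$$
This set has complexity $B^C$. On each line parallel to a coordinate axis, $\Gamma_n^{-1}(U)$ consists of at most $B^CK^d$ intervals on which $\Gamma_n$ is affine. A point of $\Gamma_n^{-1}(U\setminus U_n)$ lies within $\ell$ of an endpoint of such an interval. Therefore
$$\sum_n\operatorname{vol}\Gamma_n^{-1}(U\setminus U_n)\le B^CK^{d+1}\ell=B^C/K.\tag{6.1}$$

Let $\varrho=K^{-C_1}$ and $V_n=U_n^{(\varrho)}$. By (2.2), $\operatorname{vol}U^{(\varrho)}\le B^C\varrho$. A line in direction $A_ne_i$ that meets $V_n$ meets $U^{(\varrho)}$ in length at least $\ell$. So the orthogonal projection of $V_n$ along this direction has $(D-1)$-volume at most $B^C\varrho/\ell$.

Given distinct $n_1,\dots,n_D$, use (i) to choose a basis among the integer vectors $A_{n_j}e_i$. Their entries are $O(K^d)$. The Loomis–Whitney inequality in this basis gives
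$$\operatorname{vol}(V_{n_1}\cap\dots\cap V_{n_D})\le K^C\varrho^{D/(D-1)},$$
with $C$ independent of $C_1$. Apply the inequality $m\le D-1+\binom mD$ to the number $m$ of sets $V_n$ containing a point, and integrate. For large $C_1$ we get
$$\sum_n\operatorname{vol}V_n\le D\operatorname{vol}U^{(\varrho)}+K^C\varrho^{D/(D-1)}\le B^C\varrho.$$

Since $\operatorname{pr}(U_n)\le D\varrho^{-1}\operatorname{vol}V_n$, it follows that $\sum_n\operatorname{pr}(U_n)\le B^C$. Now (2.1) with $r=1/K$ and (ii) give
$$\sum_n\operatorname{vol}\Gamma_n^{-1}(U_n)\le B^C\sum_n\big(\varrho+K^{-1}\operatorname{pr}(U_n)+K^{-2}\big)\le B^C/K.$$
Add (6.1). ∎

**Lemma 6.2.** Let $T$ be the skew-shift with $\omega\in\mathrm{DC}$. Fix $x$, and write $T^nx=(t_n,y_n)\in\mathbb T\times\mathbb T^{d-1}$. Let $S\subset[0,1)^2\times[0,1)^{d-1}$ have complexity $B$, and suppose every planar section $S_y$ has area at most $K^{-20}$. Then
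$$\operatorname{vol}\{s\in[0,1):(s,\,t_n+ns\bmod1)\in S_{y_n}\text{ for some }n\}\le B^CK^{-\delta/2}.$$

*Proof.* We may assume that $B$ is less than a small fixed power of $K$. Let $\Sigma$ be the set of $(u,y)\in[-2,2]\times[0,1)^{d-1}$ such that $S_y$ contains a segment
$$\{z+h(1,Ku):0\le h\le K^{-3}\}.$$
It has complexity $B^C$. We claim that $\operatorname{vol}\Sigma\le1/K$.

If not, then for some $y$ there are $\lfloor K^5\rfloor$ admissible values of $u$ separated by $K^{-6}/2$. The corresponding lines make angles at least $cK^{-7}$ with each other. Put $\varrho=K^{-20}$. The $\varrho$-neighborhoods of the segments have areas at least $2K^{-3}\varrho$ and pairwise intersections of area at most $CK^7\varrho^2$. Their union thus has area at least $K^2\varrho$. But it lies in $S_y^{(\varrho)}$, which has area at most $B^C\varrho$ by (2.2). This contradiction proves the claim.

Put $r=K^{-\delta/2}$. Apply (2.3) on time intervals of length $\lceil rK\rceil+1$, noting that $r\ge(rK)^{-\delta}$. It shows that each cube of side $r$ contains at most $CKr^d$ of the points $(n/K,y_n)$. By (2.1), at most $B^CK^{1-\delta/2}$ of these points lie in $\Sigma$.

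For each such $n$, cover $S_{y_n}$ by $B^CK$ squares of side $1/K$. Each square accounts for a set of $s$ of measure $O(K^{-2})$. So these $n$ contribute at most $B^CK^{-\delta/2}$ in total.

For every other $n$, the relevant $s$ form at most $B^CK$ intervals, each parametrizing a segment of slope $n$ in $S_{y_n}$. Each interval has length at most $K^{-3}$, because $(n/K,y_n)\notin\Sigma$. These $n$ contribute at most $B^C/K$. ∎

## 7. Localization

We prove the localization statements of Theorem 2. With the choice (5.1), they give Theorem 1(c), (d).

Shnol's theorem holds for exponentially decaying hopping [H]: for spectrally almost every $E$, there is a nonzero solution of $H\psi=E\psi$ with $|\psi_n|\le1+|n|$. It suffices to show that every such solution decays with rate $\gamma'=\gamma-\zeta\ge\zeta$.

Let $\Lambda$ be an interval with $|\Lambda|\ge N_k$ and no $k$-bad sites. The identity $1_\Lambda\psi=-G_\Lambda1_\Lambda W1_{\Lambda^c}\psi$ and Lemma 4.2 give
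$$|\psi_n|\le e^{4N_k^b}\sup_{l\notin\Lambda}e^{-\gamma'|n-l|}(1+|l|)\qquad(n\in\Lambda).\tag{7.1}$$

**Step 1: eliminating the energy.** Let $k$ be large, $N=N_k$ and $M=\lceil\exp(C_2N^a)\rceil$. If the constant $C_2$ is large, (4.5) shows that $[-2M,2M]$ contains at most $M/(100N)$ sites that are $k$-bad. So there is an integer $h\in[M/2,M]$ with no $k$-bad site within $2N$ of $h$ or $-h$.

By (7.1), $|\psi_n|\le e^{-\zeta N/2}$ within distance $N$ of $\pm h$. Together with the decay of $W$, this gives
$$\|(H_{[-h,h]}-E)1_{[-h,h]}\psi\|\le e^{-\zeta N/3}.$$
Since $\psi\ne0$, for all large $k$ the matrix $\hat H_{[-h,h]}(\omega,x)$ has an eigenvalue $E'$ with $|E-E'|\le e^{-\zeta N/4}$.

Define
$$\mathcal D_k=\big\{(\omega,x,y):\ \exists\,h\in\{1,\dots,M\},\ \exists\,E'\in\operatorname{spec}\hat H_{[-h,h]}(\omega,x),\ (\omega,E',y)\in S_k\big\}.$$
This set does not depend on $E$ or $\psi$, and it has complexity $B_k=\exp(CN_k^a)$. By (4.4), for $\omega\in\mathrm{DC}$ and all large $k$,
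$$n\text{ is $k$-bad}\quad\Longrightarrow\quad(\omega,x,T_\omega^nx)\in\mathcal D_k.\tag{7.2}$$
By (4.4) and $(G_k)$, for $\omega\in\mathrm{DC}$ and every $x$,
$$|\{y:(\omega,x,y)\in\mathcal D_k\}|_p\le3M^2\eta_{k+1}^{6d}\le\eta_{k+1}^{5d}.\tag{7.3}$$

**Step 2: removing a null set of parameters.** We show that, for almost every parameter in the sense of (c) or (d), and for all large $k$,
$$(\omega,x,T_\omega^nx)\notin\mathcal D_k\qquad\text{whenever }e^{\rho_{k-1}/2}\le|n|\le e^{2\rho_k}.\tag{7.4}$$
Let $K$ run over the powers of two in $[\frac12e^{\rho_{k-1}/2},e^{2\rho_k}]$. For large $k$, the quantity $B_k^C\eta_{k+1}$ is smaller than any fixed negative power of these $K$.

For (c), fix $x$, and let $\mathcal D$ be the corresponding section of $\mathcal D_k$ in the variables $(\omega,y)$. Let $U$ be the set of points of $\mathcal D$ within $\eta_{k+1}$ of $\partial\mathcal D$. By (7.3), $U$ contains every point of $\mathcal D$ with $\omega\in\mathrm{DC}$. By (2.2), $\operatorname{vol}U\le B_k^C\eta_{k+1}$. So Lemma 6.1 applies to $U$.

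For (d), we have $p=1$. Fix $\omega\in\mathrm{DC}$, and write $x=x^0+se_2$ with $x_2^0=0$. Then $T^nx=T^nx^0+nse_1+se_2$. By (7.3), Lemma 6.2 applies to the orbit of $x^0$ and the set
$$S=\{(s,z):(\omega,\ x^0+se_2,\ z+se_2\bmod\mathbb Z^d)\in\mathcal D_k\},$$
whose planar sections are taken in the variables $(s,z_1)$.

In both cases, (7.4) fails on a set of parameters of measure at most
$$\sum_KB_k^CK^{-\delta/2}\le\exp\big(CN_k^a-\delta\rho_{k-1}/4\big).$$
Since $\rho_{k-1}=N_k^{\sigma/\alpha}$ and $\sigma/\alpha>a$, this is summable in $k$. The Borel–Cantelli lemma proves (7.4).

**Step 3: decay.** For large $n>0$, choose $k$ with $e^{\rho_{k-1}}\le n<e^{\rho_k}$. By (7.2) and (7.4), the interval $[\sqrt n,2n]$ has no $k$-bad site. Since $N_k=o(n)$, (7.1) gives
$$|\psi_n|\le Cn\,e^{4N_k^b}e^{-\gamma'(n-\sqrt n)}=e^{-(\gamma'-o(1))n}.$$
Negative $n$ are treated in the same way. This completes the proofs of Theorems 1 and 2. ∎

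## 8. Proof of Proposition 3

The mechanism resembles the critical energies of polymer models [JSS]. Since $T$ has no periodic points, there is a ball $U$ disjoint from $TU$ and $T^2U$. Take a nonzero $f\in G^s$ supported in $U$, and put
$$v=f-f\circ T^2.$$
This is a nonconstant function in $G^s$.

Visits of an orbit to $U$ are at least three steps apart. So the sequence $\lambda v(T^nx)$ consists of zeros and disjoint triples $(-u,0,u)$. At $E=0$ the one-step transfer matrices satisfy
$$\mathsf M(u)=\begin{pmatrix}u&-1\\1&0\end{pmatrix},\qquad\mathsf M(u)\,\mathsf M(0)\,\mathsf M(-u)=-\mathsf M(0),$$
and $\mathsf M(0)$ is a rotation. Every transfer matrix is therefore a rotation multiplied by at most two bounded factors at each end. Hence $L(0)=0$ for every $\lambda$. ∎
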